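\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{propo}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{algo}[theo]{Algorithm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\med}{\mathrm{med}}
\newcommand{\two}{\mathrm{two}}

\begin{document}

\title{The optimal cost of multilevel splitting in the idealized case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the idealized model of multilevel splitting, one estimates $p=\PP(X\ge a)$ from exact samples of the laws $\mathcal L(X|X>z)$. Br\'ehier, Leli\`evre and Rousset showed that the cost (relative variance times expected work) of Adaptive Multilevel Splitting tends to $\log^2p-\log p$. We find the smallest cost over all algorithms. For a continuous law and $p\le 1/2$ it equals $\log^2(e/2p)$. It is reached, up to a factor $(e^3/p)^{1/n}$, by an unbiased algorithm with $n$ particles which stops when a majority of them has hit the target. Allowing a bias does not lower this constant in the minimax sense. We also find the optimal cost for arbitrary laws and level-dependent sampling costs, and the best number of resampled particles in the original algorithm.
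\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Consider a positive random variable $X$, a level $a>0$, and the problem of computing
$$p=\PP(X\ge a)\in(0,1).$$
Throughout, $t=-\log p$. Suppose that an unbiased estimator $\hat p$ uses $N$ samples. By averaging independent copies, one gets a relative error $\epsilon$ from about $\C/\epsilon^2$ samples, where
$$\C=\frac{\Var(\hat p)}{p^2}\,\E[N]$$
is called the cost. Direct Monte Carlo simulation has $\C=(1-p)/p$, which rules it out for rare events.

Splitting methods do much better, by sampling from the conditional laws $\mathcal L(X|X>z)$. The setting is called \emph{idealized} when these samples are exact and conditionally independent. The Adaptive Multilevel Splitting (AMS) algorithm \cite{CG} keeps $n$ particles and repeatedly resamples the $k$ lowest ones. For a continuous law, Br\'ehier, Leli\`evre and Rousset \cite{BLR} proved that it is unbiased, and that for fixed $k$ its cost satisfies
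\begin{equation}\label{eq:BLR}
\lim_{n\to\infty}\C^{n,k}=t^2+t .
\end{equation}
They then used the next term of the expansion to optimize over $k$.

Here we optimize over \emph{all} algorithms of the idealized setting: the levels, the number of samples and the estimator may be chosen in any adaptive way. For a continuous law, every unbiased algorithm with locally bounded second moment satisfies
\begin{equation}\label{eq:Cstar}
\boxed{\ \C\ \ge\ \C^*(p):=\begin{cases}\log^2\dfrac{e}{2p}&\text{if }p\le1/2,\\[2mm] \dfrac{1-p}{p}&\text{if }p\ge1/2.\end{cases}\ }
\end{equation}
This bound is strictly smaller than \eqref{eq:BLR}, and it is sharp. To reach it, run AMS with $k=1$, stop as soon as more than half of the particles are above $a$, and return $\frac12(1-\frac1n)^{J-1}$ if there were $J\ge1$ iterations. This estimator is exactly unbiased (Theorem~\ref{th:unbiased}). For every $p$ and every even $n\ge4$, its cost satisfies (Theorem~\ref{th:med})
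\begin{equation}\label{eq:med}
\boxed{\ \C^*(p)\ \le\ \C^n_{\med}\ \le\ (e^3/p)^{1/n}\,\C^*(p).\ }
\end{equation}

We also remove two assumptions of \cite{BLR}: that the law is continuous, and that all samples have the same price. Let $S(z)=\PP(X>z)$, and suppose that a sample at level $z$ costs $\kappa(z)$. The optimal cost is then (Theorem~\ref{th:general})
\begin{equation}\label{eq:general}
\boxed{\ \Bigl(\int_1^{1/p}\sqrt{-\Phi'(y)}\,dy\Bigr)^2,\ }
\end{equation}
where $\Phi$ is the lower convex envelope of the point $(1/p,0)$ and of the points $(1/S(z),\kappa(z)S(z))$, $0\le z<a$.

For continuous laws and $\kappa=1$, we obtain three further conclusions.
\begin{enumerate}
\item[(i)] With or without bias, a relative error $\epsilon$ takes $(1+O(\sqrt\epsilon))\,\C^*(p)/\epsilon^2$ samples in the minimax sense, uniformly in $p\le1/2$. No prior knowledge of $p$ is needed (Theorem~\ref{th:eps}).
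\item[(ii)] For $p\le1/2$, stopping at the median lowers \eqref{eq:BLR} by $(2\log2-1)t-(1-\log2)^2$. The gain is moderate, and nothing more can be gained: \eqref{eq:BLR} is at most $1.18\,\C^*(p)$, and its leading term $\log^2p$ is unavoidable.
\item[(iii)] Within the original AMS family, $k=1$ does not minimize the cost for large $n$. The best $k$ is of order $n$, and it saves at most $3/4$ (Proposition~\ref{pr:allk}). For fixed $k$, the cost depends on $k$ only at order $n^{-2}$ (Proposition~\ref{pr:fixedk}). This corrects a term in \cite[Theorem 5.4]{BLR}.
\end{enumerate}

Two limits of these results should be kept in mind. The lower bounds concern algorithms which learn about $X$ only through conditional samples, so they say nothing about model-specific importance sampling. Moreover, for \eqref{eq:general} we prove convergence to the optimum for each fixed law, without the uniformity of \eqref{eq:med}.

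We now turn to earlier work. The case $k=1$, or last particle algorithm, was analyzed in \cite{GHM}, and its description by independent Poisson processes appears in \cite{HS,W1}. Its estimator has minimal variance among the unbiased functions of the Poisson count, and nearly attains the Cram\'er--Rao bound of that experiment \cite{GHM,W1,W2}. A central limit theorem and a large deviation principle for fixed $k$ are proved in \cite{BGT,B}. The asymptotic variance for fixed $k/n$ is given in \cite{CG,CDFG}. Outside the idealized setting, see \cite{BGGLR} for unbiasedness and \cite{CDGR} for asymptotic normality. Laws with atoms are treated in \cite{Si,W2,BGGLR}. The allocation of effort between levels has been optimized within given families of methods, for instance branching splitting \cite{L} and nested sampling \cite{HHHL}. The optimality statements in these works fix either the data or the family of algorithms. We know of no previous sharp bound over all sampling strategies.

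The proofs rest on two ideas. The first is to read the Poisson processes \emph{backwards} from the target level. The median rule then becomes a stopping time for a death process, and the first two moments follow by optional stopping. The second is to find a perturbation of the law which changes $p$ as much as possible, while a sample at any level $z$ carries Fisher information at most $\kappa(z)$. The sequential Cram\'er--Rao inequality \cite{Wo} turns it into a lower bound. This duality is in the spirit of Elfving's theorem on optimal designs \cite{E}. In the continuous case the perturbation is the extremal function of the sharp one-sided John--Nirenberg inequality of Vasyunin and Volberg \cite{VV}, where the same constant $e/2$ appears.

Section~\ref{sec:algo} describes the algorithms. Section~\ref{sec:poisson} gives the Poisson representation, and Section~\ref{sec:unbiased} proves unbiasedness. The results on the cost are stated in Section~\ref{sec:results} and proved in Section~\ref{sec:proofs}.

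\section{Algorithms in the idealized setting}\label{sec:algo}

\subsection{General algorithms}
The level $a$ and a continuous function $\kappa:[0,a]\to(0,\infty)$ are given. An \emph{algorithm} acts at each step $i$ as a measurable function of an independent random seed and of the previous samples. Either it stops and returns a real number $\hat p$, or it chooses $Z_i\in[0,a)$ and receives a sample $X_i$. Given the past, $X_i$ has law $\mathcal L(X|X>z)$ with $z=Z_i$. The number $N$ of samples must be almost surely finite under every law considered. The \emph{work} is $W=\sum_{i\le N}\kappa(Z_i)$.

For example, let $X$ have a continuous law and $1\le k<n$. AMS starts with $n$ independent copies of $X$. While the $k$-th lowest particle $Z$ is below $a$, it replaces the $k$ lowest particles by samples at level $Z$. After $J$ iterations it returns $(1-k/n)^J$ times the final fraction of particles in $[a,\infty)$, and $N=n+kJ$.

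\subsection{Stopping at the median}
Let $X$ have a continuous law, and let $n\ge4$ be even.

\begin{algo}\label{algo:med}
\textbf{Initialization:} draw $n$ independent copies of $X$. Let $H_0$ be the number of them in $[a,\infty)$.

\noindent\textbf{Iterations:} while at most $n/2$ particles lie in $[a,\infty)$, replace the lowest particle $Z$ by a sample at level $Z$.

\noindent\textbf{Output:} if $J$ is the number of iterations, return
$$\hat p^n_{\med}=\frac{H_0}{n}\quad\text{if }J=0,\qquad \hat p^n_{\med}=\frac12\Bigl(1-\frac1n\Bigr)^{J-1}\quad\text{if }J\ge1 .$$
\end{algo}

The last sample is left out of the estimator, as in inverse binomial sampling \cite{H}.

\subsection{A two-stage algorithm for arbitrary laws}
Let $n\ge4$, let $\gamma=n^{-1/16}$, and let $d$ be the largest power of $2$ not exceeding $\sqrt n$. For $0\le j<d$ set $z_j=ja/d$ and $A_j=(z_j,\infty)$. Set $A_d=[a,\infty)$ and $s_j=\PP(X\in A_j)$. Let $\mathcal G$ be the set of vectors with $\gamma\le G_1\le\dots\le G_d\le1/\gamma$. With $G_0=0$, define
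$$U_s(G)=\sum_{j=1}^d\kappa(z_{j-1})s_{j-1}(G_j-G_{j-1}),\qquad V_s(G)=\sum_{j=1}^d\Bigl(\frac1{s_j}-\frac1{s_{j-1}}\Bigr)\frac1{G_j}.$$

\begin{algo}\label{algo:two}
\textbf{First stage:} draw $\lceil\sqrt n\rceil$ copies of $X$, and let $\hat s_j$ be the empirical frequency of $A_j$. If $\hat s_d=0$, set $n_1=\dots=n_d=1$. Otherwise let $\hat G$ minimize $U_{\hat s}+V_{\hat s}$ on $\mathcal G$, and set
$$n_j=1+\lfloor n\hat s_{j-1}(\hat G_j-\hat G_{j-1})\rfloor .$$

\noindent\textbf{Second stage:} for $1\le j\le d$, draw a batch of $n_j$ samples at level $z_{j-1}$. Among the batches $1,\dots,j$, let $Y_j$ count the samples in $A_{j-1}$, and $Y_j'$ those in $A_j$.

\noindent\textbf{Output:} return $\hat p^n_{\two}=\prod_{j=1}^dY_j'/Y_j$.
\end{algo}

The output is a product-limit estimator \cite{KM}. It is well defined, since $Y_j\ge n_j\ge1$.

\section{Poisson representation and well-posedness}\label{sec:poisson}

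In this section the law of $X$ is continuous. We use the standard reduction to the exponential case \cite{CG,GHM,BLR}. Let $\Lambda=-\log S$ and $Q(s)=\inf\{x:\Lambda(x)\ge s\}$ for $s>0$. Then $Q$ is strictly increasing and $\Lambda(Q(s))=s$. If $E$ is a standard exponential variable, $Q(\Lambda(z)+E)$ has law $\mathcal L(X|X>z)$. AMS and Algorithm~\ref{algo:med} only compare particles with each other and with $a$. To study them, we may therefore take $X$ standard exponential and $a=t$.

In Algorithm~\ref{algo:med}, the successive positions of particle $i$ are then the positive points of a unit Poisson process $\Pi_i$ on $\mathbb R$, and $\Pi_1,\dots,\Pi_n$ are independent. For $u\ge0$, let $\mathcal F_u$ be generated by their restrictions to $[t-u,t)$, and set
$$H(u)=\#\{i:\Pi_i\cap[t-u,t)=\emptyset\},\qquad\sigma=\inf\{u:H(u)=n/2\},\qquad\tau=\sigma\wedge t,\qquad D=t-\tau .$$
The process $H$ starts at $n$ and jumps from $j$ to $j-1$ at rate $j$.

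\begin{propo}\label{pr:rep}
Algorithm~\ref{algo:med} stops almost surely. Moreover
$$J=J'+\1_{\sigma<t},\qquad\hat p^n_{\med}=\frac{H(\tau)}n\Bigl(1-\frac1n\Bigr)^{J'},$$
where, given $\mathcal F_\tau$, the variable $J'$ is Poisson with mean $nD$.
\end{propo}

\begin{proof}
When the lowest particle is at $s\in(0,t)$, particle $i$ is at the first point of $\Pi_i$ in $[s,\infty)$. Thus exactly $H(t-s)$ particles have reached $t$, and the lowest one is replaced if and only if $s\le t-\sigma$. Hence $J$ is the number of points of $\bigcup_i\Pi_i$ in $(0,t-\sigma]$, which is finite.

Let $J'$ count the points in $(0,t-\tau)$. If $\sigma>t$, then $J=J'=0$ and $H_0=H(t)$. If $\sigma<t$, then $t-\sigma$ is itself a point, so $J=J'+1$, and $H(\tau)=n/2$. The conditional law of $J'$ follows from the strong Markov property of the reversed Poisson processes at $\tau$.
\end{proof}

\section{The estimators $\hat p^n_{\med}$ and $\hat p^n_{\two}$ are unbiased}\label{sec:unbiased}

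\begin{theo}\label{th:unbiased}
For every continuous law, $\E[\hat p^n_{\med}]=p$. For every law, $\E[\hat p^n_{\two}]=p$, even conditionally on the first stage.
\end{theo}

\begin{proof}
The process $M_u=e^uH(u)/n$ is a martingale with $M_0=1$. Proposition~\ref{pr:rep} and the generating function of the Poisson law give
\begin{equation}\label{eq:cond}
\E[\hat p^n_{\med}|\mathcal F_\tau]=pM_\tau,\qquad\E[(\hat p^n_{\med})^2|\mathcal F_\tau]=p^2M_\tau^2e^{D/n}.
\end{equation}
Since $\tau$ is bounded, $\E M_\tau=1$.

For Algorithm~\ref{algo:two}, condition on the first stage. At step $j$, reveal which samples of the batches $1,\dots,j$ lie in $A_j$. Given the previous steps, the samples counted by $Y_j$ are independent with law $\mathcal L(X|X\in A_{j-1})$. So $Y'_j$ is binomial with parameters $Y_j$ and $s_j/s_{j-1}$. Therefore
\begin{equation}\label{eq:KM}
\bar M_j=\frac1{s_j}\prod_{i\le j}\frac{Y_i'}{Y_i}\quad\text{is a martingale, and}\quad\E(\bar M_j-\bar M_{j-1})^2=\Bigl(\frac{s_{j-1}}{s_j}-1\Bigr)\E\frac{\bar M_{j-1}^2}{Y_j}.
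\end{equation}
As $\hat p^n_{\two}=p\bar M_d$, the claim follows.
\end{proof}

\section{Optimal computational cost: results}\label{sec:results}

\subsection{The cost and the optimal constant}
The cost of an algorithm is $\C=\Var(\hat p)\E[W]/p^2$, with $\C=\infty$ if $\E W=\infty$. For AMS and $\kappa=1$, this is the quantity $\C^{n,k}$ of \cite{BLR}. There it is multiplied by a factor $c_0+c_1\log n$ which accounts for sampling and sorting. The same factor applies to Algorithm~\ref{algo:med}.

Let $\Phi$ be the largest convex function on $[1,1/p]$ such that
\begin{equation}\label{eq:Phi}
\Phi(1/p)=0,\qquad\Phi(1/S(z))\le\kappa(z)S(z)\quad\text{for all }z\in[0,a).
\end{equation}
It is nonnegative, hence nonincreasing, and it is bounded by $\kappa(0)$. Set
$$c=\int_1^{1/p}\sqrt{-\Phi'(y)}\,dy .$$

Suppose that the law is continuous and $\kappa=1$. The constraint then reads $\Phi(y)\le1/y$. If $p\le1/2$, then $\Phi(y)=1/y$ up to $y=1/(2p)$, and $\Phi(y)=4p^2(1/p-y)$ afterwards. This gives $c=1+t-\log2$. If $p\ge1/2$, then $\Phi$ is affine and $c^2=(1-p)/p$. In both cases $c^2=\C^*(p)$.

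\subsection{The minimal cost over all algorithms}
A lower bound must ask the algorithm to be correct for more than one law. For $\eta>0$, let $\mathcal U_\eta$ be the set of laws whose density with respect to the law of $X$ takes values in $[e^{-\eta},e^\eta]$. We say that an algorithm has \emph{accuracy $\epsilon$} on a set of laws if $\E(\hat p-p)^2\le\epsilon^2p^2$ for each of them, $p$ being the corresponding probability.

\begin{theo}\label{th:general}
Let $X$ have an arbitrary law with $0<p<1$, and let $\eta>0$.
\begin{enumerate}
\item[(i)] If an algorithm is unbiased on $\mathcal U_\eta$ and $\E[\hat p^2]$ is bounded on $\mathcal U_\eta$, then $\C\ge c^2$.
\item[(ii)] For each $\epsilon$, take an algorithm, possibly biased, with accuracy $\epsilon$ on $\mathcal U_\eta$. Then
$$\liminf_{\epsilon\to0}\ \epsilon^2\sup_{\mathcal U_\eta}\E[W]\ge c^2 .$$
\item[(iii)] The cost of Algorithm~\ref{algo:two} tends to $c^2$ as $n\to\infty$.
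\end{enumerate}
\end{theo}

The moment condition in (i) holds whenever $\hat p\in[0,1]$. In the setting of \cite{BLR}, we have two non-asymptotic statements.

\begin{theo}\label{th:med}
Let $X$ have a continuous law and $\kappa=1$. For all $p\in(0,1)$ and all even $n\ge4$, the cost of Algorithm~\ref{algo:med} satisfies \eqref{eq:med}.
\end{theo}

\begin{theo}\label{th:eps}
Let $\kappa=1$. There is a universal constant $K$ such that the following holds for $\epsilon\le1/K$.
\begin{enumerate}
\item[(i)] There is an algorithm, depending only on $\epsilon$ and $a$, which is unbiased and has accuracy $\epsilon$ for all continuous laws, with $\E N\le(1+K\sqrt\epsilon)\,\C^*(p\wedge\frac12)/\epsilon^2$.
\item[(ii)] Let $p_0\le1/2$. If an algorithm has accuracy $\epsilon$ on the continuous laws with $p\ge p_0$, then the supremum of $\E N$ over these laws is at least $(1-K\sqrt\epsilon)\,\C^*(p_0)/\epsilon^2$.
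\end{enumerate}
\end{theo}

\subsection{The choice of $k$ in the original algorithm}
Here the law is continuous, $\kappa=1$, and $p$ is fixed.

\begin{propo}\label{pr:allk}
We have
$$\lim_{n\to\infty}\min_{1\le k<n}\C^{n,k}=\Gamma(t):=\min_{m\in\{1,2,\dots\}}\Bigl(4m^2\sinh^2\frac t{2m}+m(1-e^{-t/m})\Bigr).$$
Moreover $t^2+t-\frac34\le\Gamma(t)<t^2+t$, and $\Gamma(t)=t^2+t-\frac34+o(1)$ as $t\to\infty$.
\end{propo}

For $p\le1/10$ one has $t^2+t-\frac34>\C^*(p)$. So in that range no choice of $k$ matches Algorithm~\ref{algo:med} when $n$ is large.

\begin{propo}\label{pr:fixedk}
Fix $k$ and let $\bar n=n-\frac{k-1}2$. As $n\to\infty$,
$$\C^{n,k}=(1+t)\,\bar n\,(e^{t/\bar n}-1)+\frac{(k^2-1)(t^2+t-1)}{12n^2}+O(n^{-3}).$$
\end{propo}

In particular $\C^{n,k}=t^2+t+\frac{t^2+t^3}{2n}+O(n^{-2})$ for every $k$. The expansion in \cite[Theorem 5.4]{BLR} has an additional term $(k-1)t/n$. It comes from the constant $\frac{3k-1}{2k}$ in Proposition 5.3 of that paper, which should read $\frac{k+1}{2k}$. The conclusion that $k=1$ beats any other \emph{fixed} $k$ remains true when $t^2+t\ge1$, but it is decided at order $n^{-2}$.

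\section{Proof of the cost estimates}\label{sec:proofs}

We first prove the lower bounds. We then analyze the two new algorithms, and finally AMS.

\subsection{An information inequality}
Let $\varphi$ be bounded and measurable. For $\theta\in I=[0,\theta_0]$, let $\PP_\theta$ be the law with density proportional to $e^{\theta\varphi}$ with respect to the law of $X$. Set $p_\theta=\PP_\theta(X\ge a)$ and
$$\bar\varphi(z)=\E[\varphi(X)|X>z],\qquad\ell_z(\theta)=\log\E\bigl[e^{\theta(\varphi(X)-\bar\varphi(z))}\big|X>z\bigr],\qquad v_\theta(z)=\Var_\theta(\varphi(X)|X>z).$$
Then $\ell_z(0)=\ell_z'(0)=0$ and $\ell_z''(\theta)=v_\theta(z)\le\|\varphi\|_\infty^2$. The next lemma is a version of Wolfowitz's inequality \cite{Wo}. We prove it because we impose no regularity on the sampling and stopping rules.

\begin{lemme}\label{le:CR}
Consider an algorithm with $\sup_{\theta\in I}\E_\theta[\hat p^2]<\infty$, and let $m(\theta)=\E_\theta\hat p$. At each $\theta\in I$ such that $\E_\theta N<\infty$, the function $m$ is differentiable (one-sidedly at the endpoints), and
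$$m'(\theta)^2\le\Var_\theta(\hat p)\ \E_\theta\sum_{i\le N}v_\theta(Z_i).$$
\end{lemme}

\begin{proof}
After changing the reference law, we may work at $\theta=0$, with increments of either sign. Let $T=\sum_{i\le N}(\varphi(X_i)-\bar\varphi(Z_i))$. It is a stopped martingale with bounded increments, and $\E N<\infty$. Hence $\E T=0$ and $\E T^2=\E\sum_{i\le N}v_0(Z_i)$.

The likelihood ratio of the whole run is $L_\theta=\exp(\theta T-\sum_{i\le N}\ell_{Z_i}(\theta))$. We have $\E L_\theta=1$, because the algorithm stops under $\PP_\theta$. As $\theta\to0$, almost surely,
$$\xi_\theta:=\frac{\sqrt{L_\theta}-1}\theta\to\frac T2,\qquad\xi_\theta^2\le\frac{L_\theta-1-\log L_\theta}{\theta^2}\to\frac{T^2}2 .$$
The last fraction has expectation $\theta^{-2}\E\sum_{i\le N}\ell_{Z_i}(\theta)$, which tends to $\E T^2/2$ by dominated convergence. By Scheff\'e's lemma the fraction converges in $L^1$. It follows that $\xi_\theta\to T/2$ in $L^2$.

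Next, $(\hat p-m(0))(\sqrt{L_\theta}+1)$ is bounded in $L^2$ and converges almost surely to $2(\hat p-m(0))$. So it also converges weakly in $L^2$, and
$$\frac{m(\theta)-m(0)}\theta=\E\bigl[(\hat p-m(0))(\sqrt{L_\theta}+1)\,\xi_\theta\bigr]\to\E[(\hat p-m(0))T].$$
The Cauchy--Schwarz inequality concludes the proof.
\end{proof}

For biased algorithms we integrate this inequality, following Hodges and Lehmann \cite{HL}. Note that if $\varphi-\E\varphi(X)$ equals a constant $c'$ on $[a,\infty)$, then
\begin{equation}\label{eq:ptheta}
\log(p_\theta/p)=c'\theta-\ell_0(\theta).
\end{equation}

\begin{lemme}\label{le:bias}
Let $\epsilon\le1/4$ and $I=[0,\sqrt\epsilon]$. Assume \eqref{eq:ptheta}, and that $v_\theta\le(1+K_1\theta)\kappa$ for $\theta\in I$. If an algorithm has accuracy $\epsilon$ on $(\PP_\theta)_{\theta\in I}$, then $B=\sup_I\E_\theta W$ satisfies
$$\epsilon\sqrt B\ge\frac{(1-\epsilon)(c'-K_2\sqrt\epsilon)}{(1+K_1\sqrt\epsilon)^{1/2}},\qquad K_2=3+\tfrac12(1+K_1)\kappa(0).$$
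\end{lemme}

\begin{proof}
We may assume $B<\infty$. Then $\E_\theta N<\infty$ on $I$, since $\min\kappa>0$. We have $|m(\theta)/p_\theta-1|\le\epsilon$ and $\Var_\theta(\hat p)\le\epsilon^2p_\theta^2$. By Lemma~\ref{le:CR},
$$(\log m)'\le\frac\epsilon{1-\epsilon}\bigl((1+K_1\sqrt\epsilon)B\bigr)^{1/2}\quad\text{on }I.$$
On the other hand,
$$\log m(\sqrt\epsilon)-\log m(0)\ge c'\sqrt\epsilon-\ell_0(\sqrt\epsilon)-\log\frac{1+\epsilon}{1-\epsilon}\ge c'\sqrt\epsilon-K_2\epsilon .$$
It remains to apply the mean value theorem.
\end{proof}

\subsection{Proof of the lower bounds}

\begin{lemme}\label{le:phi}
There are numbers $c'\le c$ arbitrarily close to $c$, and bounded functions $\varphi$, such that $\E\varphi(X)=0$, $\varphi=c'$ on $[a,\infty)$, and $v_0\le\kappa$ on $[0,a)$.
\end{lemme}

\begin{proof}
Let $\psi$ be the minimum of $\sqrt{-\Phi'}$ and a large constant, and let $c'=\int_1^{1/p}\psi$. Let $\mu$ be the law of $X$. The Stieltjes measure of $1/S$ on $(0,a)$ is
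$$\nu(dx)=\frac{\mu(dx)}{S(x)S(x-)} .$$
It is the image of the Lebesgue measure on $(1,1/p)$ under $y\mapsto\inf\{x:1/S(x)\ge y\}$. For $x\in(0,a)$, let $u(x)=\psi(1/S(x))$ if $x$ is not an atom. At an atom, let $u(x)$ be the mean of $\psi$ over $[1/S(x-),1/S(x)]$. Then $\int u\,d\nu=c'$. By Jensen's inequality and \eqref{eq:Phi},
\begin{equation}\label{eq:u}
\int_{(z,a)}u^2\,d\nu\le\int_{1/S(z)}^{1/p}\psi^2\le\Phi(1/S(z))\le\kappa(z)S(z).
\end{equation}

Put $A(x)=\int_{(0,x]\cap(0,a)}u\,d\nu$ and $g=(u/S)\1_{(0,a)}$, and let $\varphi=A-g$. This function is bounded and equals $c'$ on $[a,\infty)$. Fix $z\in[0,a)$, and write $A_z=A-A(z)$ and $\Delta A$ for the jumps of $A$. We have $S(x-)\,dA=g\,d\mu$ and $d(A_z^2)=(2A_z-\Delta A)\,dA$. Fubini's theorem therefore gives
$$\E[A_z(X)\1_{X>z}]=\int_{(z,a)}g\,d\mu,\qquad\E[A_z(X)^2\1_{X>z}]=\int_{(z,a)}(2A_z-\Delta A)g\,d\mu .$$
The first identity shows that $\bar\varphi(z)=A(z)$, so $\E\varphi(X)=0$. Since $g-\Delta A=gS/S(\cdot-)$, the second one yields
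$$S(z)v_0(z)=\E[(A_z-g)^2(X)\1_{X>z}]=\int_{(z,a)}g(g-\Delta A)\,d\mu=\int_{(z,a)}u^2\,d\nu .$$
We conclude by \eqref{eq:u}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general} (i) and (ii)]
Take $\varphi$ from Lemma~\ref{le:phi}. For small $\theta$, we have $\PP_\theta\in\mathcal U_\eta$. In case (i) we may assume $\E W<\infty$. Then $m(\theta)=p_\theta$, so $m'(0)=pc'$ by \eqref{eq:ptheta}, and Lemma~\ref{le:CR} gives $p^2c'^2\le\Var(\hat p)\E W$.

For (ii), $\partial_\theta v_\theta(z)$ is a third central moment, so it is at most $2\|\varphi\|_\infty v_\theta(z)$. Thus $v_\theta\le e^{2\theta\|\varphi\|_\infty}\kappa$, and Lemma~\ref{le:bias} applies with $K_1$ independent of $\epsilon$. It bounds the $\liminf$ from below by $c'^2$. In both cases, let $c'\to c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:eps} (ii)]
Take a continuous law with $p=p_0$. Let $b=t-\log2\ge0$ and
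$$\varphi(x)=\min(\Lambda(x),b)+2\cdot\1_{x\ge a}.$$
Given $\Lambda(X)>b$, the variable $\varphi(X)-b$ is uniform on $\{0,2\}$. It has the same first two moments as the standard exponential variable $\Lambda(X)-b$. Hence $\E\varphi(X)=1$, and $v_0(z)=1$ when $\Lambda(z)\le b$. When $\Lambda(z)>b$, the variable $\varphi(X)$ takes values in $\{b,b+2\}$ on $\{X>z\}$, so $v_0(z)\le1$. Also, \eqref{eq:ptheta} holds with $c'=b+1=c\ge1$.

Given $X>z$, the variable $\varphi(X)-\min(\Lambda(z),b)$ lies between $0$ and $2+\Lambda(X)-\Lambda(z)$, and $\Lambda(X)-\Lambda(z)$ is standard exponential. So $|\partial_\theta v_\theta(z)|$ is bounded by a universal constant $K_1$ for $0\le\theta\le1/2$. The laws $\PP_\theta$ are continuous, and $p_\theta\ge p_0$ because $\varphi$ is maximal on $[a,\infty)$. Lemma~\ref{le:bias} gives the result.
\end{proof}

\subsection{Variance and work of the median algorithm}

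\begin{proof}[Proof of Theorem~\ref{th:med}]
The lower bound follows from Theorems~\ref{th:unbiased} and~\ref{th:general}~(i). For the upper bound, let
$$R=M_\sigma=e^\sigma/2,\qquad\delta=R-1-\log R\ge0 .$$
The time $\sigma$ is a sum of independent exponential variables with rates $n/2+1,\dots,n$. Therefore
\begin{equation}\label{eq:R}
\E R=1,\qquad\E R^2=1+\frac1{n-2}\le1+\frac2n,\qquad\E\delta=\log2-\sum_{j=n/2+1}^n\frac1j\le\frac1{2n},
\end{equation}
where the last bound is the trapezoidal rule for $1/x$. We will also use the inequality between the logarithmic and arithmetic means,
\begin{equation}\label{eq:logmean}
2|R-1|\le(R+1)|\log R| .
\end{equation}

The martingale $M$ has bracket $d\langle M\rangle_u=n^{-1}e^uM_u\,du$. Moreover $M_{u\wedge\sigma}=\E[R|\mathcal F_u]$, since $M_{u\wedge\sigma}\le e^\sigma$. Hence $\E M_\tau^2=1+n^{-1}\E[R(e^\tau-1)]$. As $M_\tau=R$ on $\{D>0\}$, Proposition~\ref{pr:rep} and \eqref{eq:cond} give the exact formulas
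\begin{equation}\label{eq:exact}
\frac{\Var(\hat p^n_{\med})}{p^2}=\frac{\E[R(e^\tau-1)]}n+\E[R^2(e^{D/n}-1)],\qquad\E N=n(1+\E D)+\PP(\sigma<t).
\end{equation}
Set $V=\E[R(e^\tau-1)+R^2D]$ and $U=1+\E D$. The relative variance is at most $e^{t/n}V/n$, and $\E N\le nU+1\le(n+1)U$. So it is enough to prove that
\begin{equation}\label{eq:UV}
UV\le(1+1/n)^2\,\C^*(p).
\end{equation}

\emph{Case $p\le1/2$.} Let $b=t-\log2$, so that $c=1+b$. The variable $x=\tau-\log2=\min(\log R,b)$ lies between $0$ and $\log R$. Since $\E R=1$,
$$U+V=b(1+\E R^2)+\E f(x),\qquad f(x)=2Re^x-(R^2+1)x .$$
The function $f$ is convex, and $f(0)=2R$. By \eqref{eq:logmean},
$$f(\log R)=2R+2\delta+2(R-1)^2-(R^2-1)\log R\le2R+2\delta .$$
Thus $f(x)\le2R+2\delta$, and \eqref{eq:R} gives
\begin{equation}\label{eq:sum}
U+V\le2c\,(1+1/n).
\end{equation}
Since $4UV\le(U+V)^2$, this implies \eqref{eq:UV}.

\emph{Case $p>1/2$.} Let $\rho=e^t-1=\C^*(p)<1$. Then
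$$\rho U+V=2\rho+\E\bigl[(R^2+\rho)D-R(e^t-e^\tau)\bigr].$$
The integrand vanishes if $D=0$. If $D>0$, then $R<1$, $D\le|\log R|$ and $e^t-e^\tau=2R(e^D-1)\ge2RD$. In that case the integrand is at most
$$(\rho-R^2)D\le\rho(1-R^2)D\le2\rho(1-R)|\log R|\le4\rho\delta,$$
where the last step is \eqref{eq:logmean}. Hence $\rho U+V\le2\rho(1+1/n)$, which again implies \eqref{eq:UV}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:eps} (i)]
Write $c(t)=1+(t-\log2)^+$, so that $c(t)^2=\C^*(p\wedge\frac12)$. For $p\le1/2$ we have $U=c-\E x$, with $-\delta-|R-1|\le x\le\log R$. By \eqref{eq:R}, $c\le U\le c+2/\sqrt n$. Then \eqref{eq:sum} gives $V\le c(1+2/n)$. As $t+2\le3c$, we obtain
\begin{equation}\label{eq:sep}
\frac{\Var(\hat p^n_{\med})}{p^2}\le\frac{c(t)}n\,e^{3c(t)/n},\qquad\E N\le nc(t)+3\sqrt n .
\end{equation}
Both quantities in \eqref{eq:exact} are nondecreasing in $t$, so \eqref{eq:sep} also holds for $p>1/2$.

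First run AMS with $k=1$ and $n_0=\lceil\epsilon^{-3/2}\rceil$ particles. By Section~\ref{sec:poisson}, its number $J_0$ of iterations is Poisson with mean $n_0t$. Let $\hat c=c((1+\sqrt\epsilon)J_0/n_0)$. Then run Algorithm~\ref{algo:med} afresh, with the smallest even $n\ge(1+\epsilon)\hat c/\epsilon^2$, and return its output. This output is unbiased given $J_0$. Below, $\epsilon$ is smaller than a universal constant.

On $\{\hat c\ge c(t)\}$, the conditional relative variance is at most $\epsilon^2e^{3\epsilon^2}/(1+\epsilon)\le\epsilon^2-\epsilon^3/2$. The complementary event requires $t>\log2$ and $J_0<n_0t/(1+\sqrt\epsilon)$. By the Chernoff bound, its probability is at most $e^{-n_0t\epsilon/8}$. On it the conditional relative variance is at most $e^t$, since $\hat p\in[0,1]$. It therefore contributes at most $2^{1-\epsilon^{-1/2}/8}\le\epsilon^3/2$. So the algorithm has accuracy $\epsilon$.

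Finally, $\E\hat c\le c(t)+\sqrt\epsilon\,t+2\sqrt{t/n_0}\le(1+3\sqrt\epsilon)c(t)$. The expected total number of samples is at most
$$n_0(1+t)+c(t)\,\E n+3\sqrt{\E n}\le(1+K\sqrt\epsilon)\,c(t)^2/\epsilon^2,$$
as claimed.
\end{proof}

\subsection{Variance and work of the two-stage algorithm}

\begin{lemme}\label{le:grid}
We have $\limsup_{n\to\infty}\min_{\mathcal G}(U_s+V_s)\le2c$.
\end{lemme}

\begin{proof}
Define $\Phi_q$ and $c_q$ like $\Phi$ and $c$, with $z$ in \eqref{eq:Phi} restricted to multiples of $2^{-q}a$. The function $\Phi_q$ is piecewise affine, with vertices $1=y_0<\dots<y_r=1/p$. For $i<r$ there is a grid level $\zeta_i$ with $y_i=1/S(\zeta_i)$ and $\Phi_q(y_i)=\kappa(\zeta_i)S(\zeta_i)$. Set $\zeta_r=a$. Write the slope on $(y_{i-1},y_i)$ as $-1/g_i^2$, so that $0<g_1\le\dots\le g_r<\infty$.

Let $G_j=g_i$ if $\zeta_{i-1}\le z_{j-1}<\zeta_i$, and $G_j=\gamma$ if $z_{j-1}<\zeta_0$. For large $n$, $G$ belongs to $\mathcal G$, and summation by parts gives
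$$V_s(G)=\sum_{i=1}^r\frac{y_i-y_{i-1}}{g_i}=c_q,\qquad U_s(G)=\sum_{i=1}^rg_i\bigl(\Phi_q(y_{i-1})-\Phi_q(y_i)\bigr)+O(\gamma)=c_q+O(\gamma).$$

It remains to check that $c_q\to c$. The functions $\Phi_q$ decrease to a convex limit which is at least $\Phi$. Replace the value of this limit at $1$ by its right limit. We get a continuous convex function which satisfies \eqref{eq:Phi} at all dyadic levels. By right-continuity of $S$ and $\kappa$, it satisfies \eqref{eq:Phi} at all levels, so it is at most $\Phi$. Thus $\Phi_q\to\Phi$ on $(1,1/p)$, and by convexity $\Phi_q'\to\Phi'$ almost everywhere. Since $\int(-\Phi_q')\le\kappa(0)$, the functions $\sqrt{-\Phi_q'}$ are uniformly integrable. Hence $c_q\to c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:general} (iii)]
Let $\Omega_n=\{\max_j|\hat s_j-s_j|\le n^{-1/8}\}$. By Hoeffding's inequality, $\PP(\Omega_n^c)\le2d\,e^{-2n^{1/4}}$. We always have $W=O(n^2)$ and $|\hat p^n_{\two}-p|\le1$. So $\Omega_n^c$ contributes $o(1)$ to $\E W/n$ and to $n\Var(\hat p^n_{\two})$.

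Now condition on an outcome of the first stage in $\Omega_n$. All the errors below are uniform in this outcome. On $\mathcal G$, both $|U_{\hat s}-U_s|$ and $|V_{\hat s}-V_s|$ are $O(n^{-1/8}/\gamma)=o(1)$; for the second one, sum by parts. Lemma~\ref{le:grid} and the definition of $n_j$ then give
\begin{equation}\label{eq:nearopt}
U_s(\hat G)+V_s(\hat G)\le2c+o(1),\qquad W/n\le U_s(\hat G)+o(1).
\end{equation}

The variable $Y_j$ is a sum of independent Bernoulli variables, with mean
$$\E Y_j=s_{j-1}\sum_{i\le j}\frac{n_i}{s_{i-1}}\ge(1-o(1))\,ns_{j-1}\hat G_j\ge(1-o(1))\,p\,n^{15/16}.$$
By the Chernoff bound, $\PP(Y_j<(1-n^{-1/8})\E Y_j)\le e^{-\sqrt n}$ for large $n$. Let $v=\E(\bar M_d-1)^2$ be the conditional relative variance. We have $\bar M_j\le1/p$ and $\E\bar M_j^2\le1+v$. Summing \eqref{eq:KM} over $j$ yields
$$v\le(1+o(1))(1+v)\frac{V_s(\hat G)}n+d\,p^{-3}e^{-\sqrt n}.$$
Thus $nv\le V_s(\hat G)+o(1)$. Together with \eqref{eq:nearopt}, and after removing the conditioning, this gives
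$$\frac{n\Var(\hat p^n_{\two})}{p^2}+\frac{\E W}n\le2c+o(1).$$
The cost is the product of these two terms, so it is at most $c^2+o(1)$. It is at least $c^2$ by part (i).
\end{proof}

\subsection{Expansions for the original algorithm}
We work in the exponential case. Let $Y_s$ be the number of particles of AMS above $s$, once all resamplings at levels at most $s$ are done. It is a Markov chain on $\{n-k+1,\dots,n\}$, started at $n$. It jumps from $j$ to $j-1$ at rate $j$, where $n-k$ is identified with $n$. Let now
$$M_s=e^s\prod_{\text{jump times }u\le s}(1-1/Y_{u-}).$$
This is a martingale, and the product telescopes to give $\hat p=pM_t$. Also, $N$ is $Y_t$ plus the number of jumps before $t$. Hence
\begin{equation}\label{eq:chain}
\E N=\E Y_t+\int_0^t\E Y_s\,ds,\qquad\frac{\Var(\hat p)}{p^2}=\int_0^t\E\frac{M_s^2}{Y_s}\,ds=\tilde\E\exp\Bigl(\int_0^t\frac{ds}{Y_s}\Bigr)-1,
\end{equation}
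where under $\tilde\E$ the jump rates are $(j-1)^2/j$. The last equality is the Feynman--Kac formula, because
$$2f(j)+j\bigl((1-1/j)^2f(j-1)-f(j)\bigr)=\frac{(j-1)^2}j\bigl(f(j-1)-f(j)\bigr)+\frac{f(j)}j .$$

\begin{proof}[Proof of Proposition~\ref{pr:allk}]
The $m$-th term in the definition of $\Gamma$ equals
$$\Gamma_m=m(e^{t/m}-1)\bigl(1+(m-1)(1-e^{-t/m})\bigr).$$
For fixed $t$, $\Gamma_m=t^2+t-t^2/(2m)+O(m^{-2})$. So the minimum exists and is below $t^2+t$. By Taylor's formula,
$$\Gamma_m\ge t^2+t-\frac{t^2}{2m}+\frac{t^4}{12m^2}\ge t^2+t-\frac34 .$$
Both inequalities are equalities up to $o(1)$ when $m=\lceil t^2/3\rceil$ and $t\to\infty$.

Take any sequence $k=k_n$. Along a subsequence, $k/n\to1-e^{-h}$ with $h\in[0,\infty]$. Suppose first that $0<h<\infty$, and let $m=\lceil t/h\rceil$. By the law of large numbers, the $j$-th resampling level tends in probability to $jh$. Likewise $Y_s/n\to e^{-(s-jh)}$ for $jh<s<(j+1)h$. Moreover $n/Y_s$ is bounded, and $M_s\to1$ in $L^2$ by \eqref{eq:chain}. We recover the asymptotic variance of \cite{CG,CDFG}:
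$$\frac{n\Var(\hat p)}{p^2}\to(m-1)(e^h-1)+e^{t-(m-1)h}-1\ \ge\ m(e^{t/m}-1),$$
the inequality being convexity. Also $\liminf\E N/n\ge1+(m-1)(1-e^{-h})$, and this is the limit when $t/h$ is not an integer. As $h\ge t/m$, we get $\liminf\C^{n,k}\ge\Gamma_m$. Taking $h$ slightly above $t/m$ gives limits arbitrarily close to $\Gamma_m$.

If $h=0$, then $Y_s/n\to1$ uniformly, and $\C^{n,k}\to t^2+t$ by \eqref{eq:chain}. If $h=\infty$, then $Y_s/n\to e^{-s}$ and $M_s\to1$ in probability. Fatou's lemma and $N\ge n$ then give $\liminf\C^{n,k}\ge e^t-1=\Gamma_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:fixedk}]
Let $x_s=Y_s-\bar n$ and $w=(k^2-1)/12$. Under the uniform law on the $k$ states, $x$ has mean $0$ and variance $w$. The two chains in \eqref{eq:chain} have jump rates $\bar n-\beta+x+O(1/n)$, with $\beta=0$ or $\beta=2$. Their invariant laws are proportional to the inverse rates. Their generators, divided by $n$, converge to that of an irreducible walk on a cycle. So the law at time $s$ is within $O(e^{-\lambda ns})$ of equilibrium, for some $\lambda>0$. Consequently, for both chains,
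$$\E\int_0^tx_s^2\,ds=wt+O(1/n),\qquad\E x_t=-w/n+O(n^{-2}).$$

The function $f(j)=\frac12(n-j)(k-n+j)$ vanishes at $n$ and $n-k$, and has uniform mean $w$. At a jump from $j$ it increases by $j-\bar n$. Dynkin's formula gives
$$w+O(1/n)=\E f(Y_t)=(\bar n-\beta)\,\E\int_0^tx_s\,ds+wt+O(1/n).$$
Hence $\E\int_0^tx_s\,ds=w(1-t)/n+O(n^{-2})$ for both chains. Finally, $1/Y_s=1/\bar n-x_s/\bar n^2+x_s^2/\bar n^3+O(n^{-4})$. Inserting these estimates in \eqref{eq:chain}, we find
$$\E N=(1+t)\bar n-\frac{wt}n+O(n^{-2}),\qquad\frac{\Var(\hat p)}{p^2}=e^{t/\bar n}-1+\frac{w(2t-1)}{n^3}+O(n^{-4}).$$
The product of these two expansions is the stated one.
\end{proof}

\end{document}
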